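\documentclass[12pt]{amsart}
\usepackage{fullpage,amssymb}
\usepackage[T1]{fontenc}
\usepackage[colorlinks]{hyperref}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\rhobar}{\overline{\rho}}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fr}{\mathfrak r}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}
\DeclareMathOperator{\Norm}{Norm}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\title{A short proof of a theorem of Freitas and Najman on $x^r+y^r=dz^p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $r\geq 5$ be a prime and let $d>0$ be prime to $2r$ and not an $r$-th power. Freitas and Najman proved that, for a positive density of primes $p$, no non-trivial primitive solution of $x^r+y^r=dz^p$ has $x+y$ divisible by $2$ or by $r$. This note gives a simpler proof. A single formula for the valuations of a $j$-invariant replaces both the conductor computations at $2$ and $r$ and the division into cases.
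\end{abstract}

\maketitle

\section{Introduction}

Fix a prime $r\geq 5$ and a positive integer $d$ which is prime to $2r$ and is not an $r$-th power. We are concerned with the equation
\begin{equation}\label{E:rrp}
x^r+y^r=dz^p,
\end{equation}
in which the prime $p\geq 5$ varies. An integer solution $(a,b,c)$ is \emph{non-trivial} when $abc\neq 0$, and \emph{primitive} when $\gcd(a,b,c)=1$.

Much of the work on \eqref{E:rrp} for general $r$ uses the Frey curves of \cite{Fre15}. Kara, Mocanu and \"Ozman \cite{KMO} treat all large $p$, assuming the weak Frey--Mazur and Eichler--Shimura conjectures. Freitas \cite{Fre26} does so unconditionally for each $r\geq 11$ and infinitely many $d$, which must be divisible by certain primes depending on $r$. For recent progress when $d=1$, see \cite{BCDF}. The main theorem of Freitas and Najman \cite{FN} restricts the exponents and the solutions, but is unconditional and covers every $r$ and $d$ as above. We reprove it in the following form.

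\begin{theorem}\label{T:main}
There is a positive integer $M$, depending only on $r$ and $d$, such that for every prime $p\equiv -1\pmod M$, no non-trivial primitive solution $(a,b,c)$ of \eqref{E:rrp} satisfies $2\mid a+b$ or $r\mid a+b$.
\end{theorem}

By Dirichlet's theorem these primes have density $1/\varphi(M)>0$.

As in \cite{FN}, the strategy is that of Halberstadt and Kraus \cite[Th\'eor\`eme 2.1]{HK}: the $p$-torsion of a Frey curve is matched with that of one of finitely many elliptic curves, and for suitable $p$ the Weil pairing then produces a sign contradiction. We rely on the same four general theorems as \cite{FN}, on modularity, irreducibility, level lowering and the Eichler--Shimura correspondence. The rest of the argument is simplified in two ways.

First, we run the symplectic argument on $j$-invariants, in a form that assumes nothing about reduction types (Lemma~\ref{L:symp}). The proof in \cite{FN} needs multiplicative reduction and minimal discriminants at $2$ and $r$, and at $2$ obtains them from Papadopoulos's tables and criteria for Tate's algorithm. We need no minimal model, conductor exponent or Serre level at these primes. Nor do we need the comparison curves to have full $2$-torsion.

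Second, we attach the Frey curve to a cubic factor of $x^r+y^r$, and compute the valuation of its $j$-invariant at every prime dividing that factor directly in terms of $dc^p$ (Proposition~\ref{P:local}). There is then no need to sort the primes dividing $d$ by their class modulo $r$, and the three cases of \cite{FN} become one. No result of \cite{FN} is used.

The tools have the following origins. Lemma~\ref{L:symp} is a variant of the criterion of Kraus and Oesterl\'e \cite[Proposition 2]{KO}, whose extension by twisting to potentially multiplicative reduction over $\Q_\ell$ appears in \cite{FK,KFS}. We prove it in full, since we need it over a number field. Valuations of $j$ are used in place of exact conductors by Freitas and Siksek \cite{FS}. Our Frey curve has the usual shape for signature $(p,p,2)$ \cite{Dar}, and for $r=3$ it would be the curve of Darmon and Granville \cite{DG}. Frey curves for general cubic forms are studied in \cite{Bil,BD}.

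\section{The Frey curve}\label{S:frey}

In this section $d$ may be any positive integer having a prime factor that does not divide $2r$. Let $(a,b,c)$ be a solution of \eqref{E:rrp} with $\gcd(a,b)=1$ and $c\neq 0$.

Let $\zeta$ be a primitive $r$-th root of unity and $K=\Q(\zeta+\zeta^{-1})$. This field is totally real, abelian of degree $(r-1)/2$, and unramified outside $r$. We write $v_\fq$ for the normalized valuation at a prime $\fq$ of $K$. Put
\[
\pi=(1-\zeta)(1-\zeta^{-1}),\qquad u=(1+\zeta)(1+\zeta^{-1})=4-\pi .
\]
Then $\pi$ generates the only prime $\fr$ of $K$ above $r$, and $u$ is a unit. Set
\[
s=a+b,\qquad f=(a+\zeta b)(a+\zeta^{-1}b)=s^2-\pi ab,
\]
so that $\pi(a-b)^2=4f-us^2$ and
\begin{equation}\label{E:factor}
dc^p=\prod_{i=0}^{r-1}(a+\zeta^i b)=s\cdot\Norm_{K/\Q}(f).
\end{equation}
In particular $sf\neq 0$. Our Frey curve is
\[
F:\quad Y^2=X^3+\pi(a-b)X^2+\pi fX .
\]
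Its coefficients satisfy $a_2^2=\pi(4f-us^2)$ and $a_4=\pi f$. From $c_4=16(a_2^2-3a_4)$ and $\Delta=16a_4^2(a_2^2-4a_4)$ we get
\begin{equation}\label{E:inv}
c_4=16\pi(f-us^2),\qquad \Delta=-16u\pi^3(sf)^2,\qquad
j(F)=\frac{2^8(us^2-f)^3}{u\,(sf)^2}.
\end{equation}

\begin{proposition}\label{P:local}
Let $\fq$ be a prime of $K$.
\begin{enumerate}
\item[(i)] If $\fq\mid sf$, then
\[
-v_\fq(j(F))=2v_\fq(dc^p)-\kappa_\fq,\qquad\text{where}\quad
\kappa_\fq=\begin{cases}8&\text{if }\fq\mid 2,\\ r&\text{if }\fq=\fr,\\ 0&\text{otherwise.}\end{cases}
\]
\item[(ii)] Suppose $\fq\nmid 2r$. If $\fq\nmid sf$, then $F$ has good reduction at $\fq$. If $\fq\mid sf$, the reduction is multiplicative and the minimal discriminant has valuation $2v_\fq(dc^p)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Suppose $\fq\mid sf$ and $\fq\neq\fr$. A prime of $\Q(\zeta)$ above $\fq$ cannot divide two factors $a+\zeta^ib$ and $a+\zeta^kb$ of \eqref{E:factor}: it would divide $(\zeta^i-\zeta^k)b$, hence $b$, hence $a$. Therefore $v_\fq(sf)=v_\fq(dc^p)$, and $\fq$ divides exactly one of $s$ and $f$, so that $\fq\nmid us^2-f$. Now \eqref{E:inv} gives (i) for $\fq\neq\fr$. It also gives (ii), since for $\fq\nmid 2r$ we have $v_\fq(\Delta)=2v_\fq(sf)$, and $v_\fq(c_4)=0$ whenever this is positive.

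Suppose $\fr\mid sf$. As $f=s^2-\pi ab$, we have $r\mid s$, and so $r\nmid ab$. Hence $v_\fr(f)=v_\fr(us^2-f)=1$ and $-v_\fr(j(F))=2v_\fr(s)-1$. Each conjugate of $f$ also has valuation $1$ at $\fr$, so \eqref{E:factor} gives $v_\fr(s)=v_\fr(dc^p)-(r-1)/2$. This proves (i) for $\fr$.
\end{proof}

By \eqref{E:factor}, every prime factor of $d$ lies below a prime of $K$ dividing $sf$. We can therefore choose a prime $\fq_0$ with
\begin{equation}\label{E:q0}
\fq_0\mid sf,\qquad \fq_0\nmid 2r,\qquad 0<v_{\fq_0}(d)\leq d.
\end{equation}

We now state the four general theorems, specialized to our field $K$. Here $A/K$ is any elliptic curve, $\rhobar_{A,p}$ is the representation of the absolute Galois group $G_K$ on $A[p]$, and a \emph{newform} is a Hilbert newform over $K$ of parallel weight $2$ and trivial character.

\begin{enumerate}
\item[(A)] \emph{Modularity} \cite[Theorem 1.3]{Fre15}. If $A$ is semistable at the primes above $3$, then $A$ is modular. (This holds over any totally real abelian field unramified at $3$.)
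\item[(B)] \emph{Irreducibility} \cite[Theorem 6]{FS}. There is a constant $C_K$ such that $\rhobar_{A,p}$ is irreducible whenever $p>C_K$ and $A$ is semistable at the primes above $p$.
\item[(C)] \emph{Level lowering} (Fujiwara, Jarvis, Rajaei; see \cite[Theorem 7]{FS}). Let $p>r$, and write $\Delta_\fq$ for a minimal discriminant of $A$ at $\fq$. Suppose that $A$ is modular, that $\rhobar_{A,p}$ is irreducible, and that at each $\fq\mid p$ the curve $A$ is semistable with $p\mid v_\fq(\Delta_\fq)$. Then $\rhobar_{A,p}\simeq\rhobar_{g,\lambda}$ for a newform $g$ and a prime $\lambda\mid p$ of its coefficient field $\Q_g$. The level of $g$ is the conductor of $A$ divided by the primes $\fq$ of multiplicative reduction with $p\mid v_\fq(\Delta_\fq)$.
\item[(D)] \emph{Eichler--Shimura} (see \cite[Theorem 8]{FS} and the lines after it). If a newform $g$ has $\Q_g=\Q$ and some prime divides its level exactly once, then there is an elliptic curve $E_g/K$ with the same $L$-function as $g$.
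\end{enumerate}

They combine by a standard argument, which goes back to Mazur.

\begin{proposition}\label{P:finite}
There are a constant $B$ and a finite set $\calE$ of elliptic curves over $K$, both depending only on $r$ and $d$, such that if $p>B$ then $F[p]\simeq E[p]$ as $G_K$-modules for some $E\in\calE$.
\end{proposition}

\begin{proof}
Let $p>\max(C_K,2rd)$. By Proposition~\ref{P:local}(ii), the curve $F$ is semistable outside $2r$, and $p\mid v_\fq(\Delta_\fq)$ for all $\fq\nmid 2rd$. So (A), (B) and (C) give $\rhobar_{F,p}\simeq\rhobar_{g,\lambda}$, where the level of $g$ involves only primes dividing $2rd$. The conductor exponent at $\fq$ of any elliptic curve over $K$ is at most $2+3v_\fq(3)+6v_\fq(2)$ \cite[Theorem IV.10.4]{Sil}. Hence $g$ lies in a finite set depending only on $r$ and $d$. Moreover $\fq_0$ divides the level exactly once, because it is a multiplicative prime and $v_{\fq_0}(\Delta_{\fq_0})\equiv 2v_{\fq_0}(d)\not\equiv 0\pmod p$.

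Suppose $\Q_g\neq\Q$. By strong multiplicity one we can fix a prime $\fm\nmid 2rd$, independent of $p$ and of the solution, with $a_\fm(g)\notin\Q$. Let $n$ be its norm. If $\fm\nmid p$, then comparing traces of Frobenius shows that $a_\fm(g)$ is congruent modulo $\lambda$ to $a_\fm(F)$ or to $\pm(n+1)$, according as $F$ has good or multiplicative reduction at $\fm$. So in all cases $p$ divides the non-zero integer
\[
n\prod_{k=-n-1}^{n+1}\Norm_{\Q_g/\Q}\bigl(a_\fm(g)-k\bigr).
\]
As there are finitely many $g$, it follows that $\Q_g=\Q$ once $p$ exceeds a constant $B$.

Now (D) applies, and we let $\calE$ consist of one curve $E_g$ for each possible $g$. The modules $F[p]$ and $E_g[p]$ have the same semisimplification. Since $F[p]$ is irreducible, they are isomorphic.
\end{proof}

\section{Proof of Theorem~\ref{T:main}}

For an elliptic curve $A/K$ and a prime $\fq$, let
\[
h_\fq(A)=\max\bigl(0,-v_\fq(j(A))\bigr)
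\]
be the order of the pole of $j(A)$ at $\fq$. As usual, the Legendre symbol is $0$ on multiples of $p$.

\begin{lemma}\label{L:symp}
Let $p\geq 5$ be a prime, and let $E$ and $F$ be any elliptic curves over $K$ with $F[p]\simeq E[p]$ as $G_K$-modules. Then there is a sign $\varepsilon=\pm1$ such that
\[
\leg{h_\fq(E)}{p}=\varepsilon\leg{h_\fq(F)}{p}\qquad\text{for all primes }\fq\nmid p.
\]
\end{lemma}

\begin{proof}
Write $e_A$ for the Weil pairing on $A[p]$, and fix a $G_K$-isomorphism $\phi:F[p]\to E[p]$. There is $\delta\in\F_p^\times$ such that $e_E(\phi P,\phi Q)=e_F(P,Q)^\delta$ for all $P,Q\in F[p]$.

Let $\fq\nmid p$. The inertia group $I$ of $K_\fq$ fixes $\mu_p$, and the tame character $\theta:I\to\mu_p$ is a surjection satisfying $\sigma(t^{1/p})=\theta(\sigma)^{v_\fq(t)}t^{1/p}$ for all $t\in K_\fq^\times$. As $p\nmid 24$, we can choose a $24$-th power $\sigma$ in $I$ with $\xi=\theta(\sigma)\neq 1$. We claim that every elliptic curve $A/K$ satisfies
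\begin{equation}\label{E:values}
\{e_A(\sigma P,P):P\in A[p]\}=\{\xi^{hn^2}:n\in\F_p\},\qquad\text{where }h=h_\fq(A).
\end{equation}

If $h=0$, then $A$ has potentially good reduction, so $I$ acts on $A[p]$ through a group of order dividing $24$ \cite[\S 5.6]{Ser}. Thus $\sigma$ acts trivially and both sets are $\{1\}$.

If $h>0$, then over an extension of $K_\fq$ of degree at most $2$, the curve $A$ becomes a Tate curve with parameter $t\in K_\fq^\times$ of valuation $h$ \cite[Theorem V.5.3]{Sil}. Being a square, $\sigma$ fixes this extension. The classes of $\xi$ and $t^{1/p}$ in $\overline{K}_\fq^\times/t^{\Z}$ therefore give a basis $P_1,P_2$ of $A[p]$ with
\[
\sigma P_1=P_1,\qquad \sigma P_2=P_2+hP_1,\qquad e_A(P_1,P_2)=\xi .
\]
The last equality is the formula for the Weil pairing on a Tate curve \cite[\S 8.8]{KM}, with the sign convention for the pairing fixed once for all curves. For $P=mP_1+nP_2$ we get $e_A(\sigma P,P)=e_A(hnP_1,P)=\xi^{hn^2}$, which proves \eqref{E:values}.

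Since $\phi$ commutes with $\sigma$, applying \eqref{E:values} to $E$ and to $F$ shows that $h_\fq(E)n^2$ and $\delta h_\fq(F)n^2$ take the same set of values as $n$ runs through $\F_p$. The lemma follows with $\varepsilon=\leg{\delta}{p}$.
\end{proof}

We turn to the theorem, and first reduce to coprime $a$ and $b$, as in \cite{FN}. Let $(a,b,c)$ be a non-trivial primitive solution and put $m=\gcd(a,b)$. Since $m$ is prime to $c$, we have $m^r\mid d$, and $(a/m,b/m,c)$ solves \eqref{E:rrp} with coefficient $d'=d/m^r$. Here $d'>1$, because $d$ is not an $r$-th power. As $m$ is prime to $2r$, the divisibility of $a+b$ by $2$ or $r$ is unaffected. There are finitely many possible $d'$, and we may multiply together the moduli $M$ obtained for them. So it suffices to treat solutions with $\gcd(a,b)=1$, for each $d>1$ prime to $2r$.

Take $B$ and $\calE$ from Proposition~\ref{P:finite}. Choose an integer $N\geq\max(B,2rd)$ such that $h_\fq(E)\leq N$ for all $E\in\calE$ and all $\fq$, and set
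\[
M=N!\,.
\]
Let $p\equiv-1\pmod M$ be a prime. Then $p>N$ and $p\equiv 7\pmod 8$, so $\leg{-1}{p}=-1$ and $\leg{2}{p}=1$. For an odd prime $\ell\leq N$, quadratic reciprocity gives $\leg{\ell}{p}=\leg{-p}{\ell}=1$. Hence
\begin{equation}\label{E:sign}
\leg{n}{p}=1\quad\text{and}\quad\leg{-n}{p}=-1\qquad\text{for }1\leq n\leq N.
\end{equation}

Suppose that $(a,b,c)$ is a solution with $\gcd(a,b)=1$ and $c\neq 0$, and that $2$ or $r$ divides $s=a+b$. Let $F$ be its Frey curve, let $\fq_0$ be as in \eqref{E:q0}, and let $\fq_1\mid 2r$ be a prime of $K$ dividing $s$. Neither prime divides $p$. Since $\fq_1\nmid d$, equation \eqref{E:factor} shows that $\fq_1\mid c$. By Proposition~\ref{P:local}(i),
\[
h_{\fq_0}(F)=2p\,v_{\fq_0}(c)+2v_{\fq_0}(d),\qquad
h_{\fq_1}(F)=2p\,v_{\fq_1}(c)-\kappa_{\fq_1},
\]
both right-hand sides being positive. The integers $2v_{\fq_0}(d)$ and $\kappa_{\fq_1}\in\{8,r\}$ lie between $1$ and $N$, so \eqref{E:sign} gives
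\[
\leg{h_{\fq_0}(F)}{p}=1,\qquad \leg{h_{\fq_1}(F)}{p}=-1.
\]
By Proposition~\ref{P:finite} we have $F[p]\simeq E[p]$ for some $E\in\calE$. By Lemma~\ref{L:symp}, one of $h_{\fq_0}(E)$ and $h_{\fq_1}(E)$ has Legendre symbol $-1$. Both lie between $0$ and $N$, so this contradicts \eqref{E:sign}. \qed

\begin{remark}
The proof also allows $d$ to be divisible by small powers of $2$ and $r$. Let $d>0$ have a prime factor not dividing $2r$, so that Section~\ref{S:frey} applies, and choose $M$ as above. If a prime $\fq_1\mid 2r$ divides $c$, then it divides $s$, because $a^r+b^r\equiv a+b\pmod{2r}$. Thus $h_{\fq_1}(F)\equiv 2v_{\fq_1}(d)-\kappa_{\fq_1}\pmod p$, and we reach the same contradiction whenever $2v_{\fq_1}(d)<\kappa_{\fq_1}$. Consequently, for $p\equiv-1\pmod M$, a solution with $\gcd(a,b)=1$ and $c\neq 0$ can have $2\mid c$ only if $16\mid d$, and $r\mid c$ only if $r^2\mid d$.
\end{remark}

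\end{document}
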